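\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\by}[1]{\;\overset{#1}{\longleftrightarrow}\;}

\newcommand{\dia}[1]{\begin{tikzpicture}%
  [scale=.6,thick,>=stealth,baseline=5pt]#1\end{tikzpicture}}
\newcommand{\pE}[2]{\draw[->] (-.7,#1)--(-.2,#1);
  \draw (-.3,#1)--(0,#1); \draw[->] (0,#2)--(-.7,#2);}
\newcommand{\pX}[1]{\begin{scope}[shift={(#1,0)}]
  \draw (0,1) .. controls (.7,1) and (.8,0) .. (1.5,0);
  \fill[white] (.75,.5) circle (.18);
  \draw (0,0) .. controls (.7,0) and (.8,1) .. (1.5,1);
  \end{scope}}
\newcommand{\pL}[1]{\draw[->] (#1,1.5)--(#1,-.6);}
\newcommand{\pV}[1]{\begin{scope}[shift={(#1,0)}]
  \draw (0,0)--(.33,0) (.67,0)--(1,0) (0,1)--(.33,1) (.67,1)--(1,1);
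  \pL{.5}\end{scope}}
\newcommand{\pC}[1]{\draw (#1,0) arc (-90:90:.5);}

\begin{document}

\title[Generating Reidemeister moves by cancellation]
{Generating oriented Reidemeister moves by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Polyak says that four of the sixteen oriented
Reidemeister moves generate the other twelve. The known proofs obtain
the missing moves case by case. We give a proof which needs one
picture and four one-line calculations. The picture shows that
attaching a positive crossing turns a parallel $\Om2$ move into an
antiparallel one. Since this crossing can then be cancelled, the same
picture yields all $\Om2$ moves. The remaining $\Om1$ and $\Om3$ moves
also follow by cancelling crossings.
\end{abstract}

\keywords{Reidemeister moves, oriented diagrams, generating sets}
\subjclass[2020]{57K10}

\maketitle

\section{Introduction}\label{sec:intro}

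By Reidemeister's theorem \cite{Re}, two plane diagrams of the same
oriented link are connected by isotopies of the plane and finitely
many moves $\Om1$, $\Om2$, $\Om3$, taken with all possible
orientations. Each move alters a diagram only inside a disk, its
\emph{changing disk}, and may be applied in either direction. There
are sixteen oriented moves, which we name as in \cite{Po}.

A move $\Om1$ removes a curl. The crossing of the curl is positive in
$\Om1a$, $\Om1b$ and negative in $\Om1c$, $\Om1d$. Its loop runs
clockwise in $\Om1a$, $\Om1c$ and counterclockwise in $\Om1b$,
$\Om1d$.

A move $\Om2$ removes a bigon formed by one strand lying over another.
The two strands may be oriented in four ways. In the \emph{parallel}
moves both sides of the bigon start at the same crossing, which is
positive in $\Om2a$ and negative in $\Om2b$. In the
\emph{antiparallel} moves they form a cycle, which is counterclockwise
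in $\Om2c$ and clockwise in $\Om2d$.

A move $\Om3$ flips a triangle formed by a top, a middle and a bottom
strand. Number the endpoints $0,\dots,5$ counterclockwise, starting at
the head of the top strand. Each strand joins opposite endpoints, so
there are four places for the head of the middle strand and then two
for the head of the bottom one. This gives eight moves. The sides of
the triangle form a cycle exactly when the heads are at $0,2,4$. Hence
there are two such \emph{cyclic} moves: $\Om3a$, with two positive
crossings and a negative one, and its mirror image $\Om3h$.

A set of moves is \emph{generating} if each of the sixteen moves can
be carried out, without leaving its changing disk, by isotopies and
moves from the set. Our subject is the following result.

\begin{thm}[Polyak {\cite[Theorem 1.1]{Po}}]\label{thm:main}
The moves $\Om1a$, $\Om1b$, $\Om2a$, $\Om3a$ of Figure~\ref{fig:set}
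form a generating set. In particular, these four moves and isotopies
suffice to connect any two diagrams in $\R^2$ of the same oriented
link.
\end{thm}

\begin{figure}[htb]
\[
\dia{\pE{0}{1}\pX{0}\pC{1.5}}\by{\Om1a}\dia{\pE{0}{1}\pC{0}}
\qquad\qquad
\dia{\pE{1}{0}\pX{0}\pC{1.5}}\by{\Om1b}\dia{\pE{1}{0}\pC{0}}
\]
\[
\dia{\pE{1}{0}\pV{0}\pC{1}}\by{\Om2a}\dia{\pE{1}{0}\pC{0}\pL{1}}
\qquad\qquad
\dia{\pE{0}{1}\pX{0}\pV{1.5}}\by{\Om3a}\dia{\pE{0}{1}\pV{0}\pX{1}}
\]
\caption{Polyak's four moves}\label{fig:set}
\end{figure}

The original proof draws twelve sequences of diagrams, one for each
missing move. The hardest move to reach is $\Om2b$: one first derives
$\Om2c$ and $\Om2d$, then a negative curl and a non-cyclic $\Om3$
move, and only then $\Om2b$, after which five $\Om3$ moves are still
left. Caprau and Scott \cite{CS} and Ito and Iwamoto \cite{II}, who
study other generating sets as well, also reach the parallel moves
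through non-cyclic $\Om3$ moves. Lins \cite{Li} treats the last stage
separately. Assuming all $\Om2$ moves, he shows that the eight $\Om3$
moves are equivalent, using a table of sixteen configurations.

Our main observation is that this detour to $\Om2b$ is not needed. We
restate the curl trick by which Polyak obtains $\Om2c$ and $\Om2d$
\cite[Lemma 2.1]{Po} as a pair of identities, and note that they can
also be used backwards. Thus a single picture gives all $\Om2$ moves,
before any new move of type one or three is derived.

Once all $\Om2$ moves are at hand, types one and three take one
calculation each. These two calculations are known. The first is
\"Ostlund's \cite{Oe}, see \cite[Lemma 2.2]{Po}. The second is the
usual rearrangement of a braid relation, instances of which appear in
\cite{Po,Li,CS,II}. It organizes the $\Om3$ moves into a cube, see
\cite{II} and Fiedler's cube equations \cite{Fi}. We use crossing
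signs as coordinates on this cube, so that no instance has to be drawn
or identified.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}; the only
outside result used is Reidemeister's theorem. In
Section~\ref{sec:other}, on which the proof does not depend, we recall
why three moves cannot suffice and recover the generating sets of
\cite{CS}.

\section{A generating set of four moves}\label{sec:main}

For oriented diagrams $T$, $T'$ in a disk, write $T\sim T'$ if they
are connected inside the disk by the four moves of
Theorem~\ref{thm:main} and isotopies fixing the boundary. Call a move
\emph{available} if its two sides are related by $\sim$. The relation
$\sim$ persists when the same piece of diagram is attached to both
sides, so available moves may be used freely in later calculations. We
have to show that all sixteen moves are available.

We write diagrams as words, read from left to right along two
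horizontal strands. The letters are as follows.
\begin{itemize}
\item $x$ is a positive crossing of the two strands and $\bar x$ is a
negative one. We write $y$ for either of them and $\bar y$ for the
other.
\item $c$ is a cap $\supset$ joining the two strands, with either
orientation, and $c'$ is the same cap with the opposite orientation.
\item $v$ is a vertical strand crossing both horizontal ones. If it is
written after a cap, it stands to the right of the cap and crosses
nothing. Throughout a calculation it keeps its direction, and stays
over, or stays under, each of the other strands.
\end{itemize}
A crossing attached to an oriented diagram inherits its orientation
from that diagram. In this notation the moves take the form (compare
Figure~\ref{fig:set})
\[
\Om1:\ yc\lr c',\qquad \Om2:\ vc\lr cv,\qquad \Om3:\ yv\lr vy .
\]
By turning the disk, \emph{any} strand of an $\Om2$ or $\Om3$ move may
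be made to play the role of $v$. Deleting a subword $\bar yy$ is also
an $\Om2$ move. If the two strands are joined by a cap, they run in
opposite directions, and this move is antiparallel.

We begin with the only step that calls for a picture.

\begin{lem}\label{lem:twist}
If $vc\lr cv$ is either of the two parallel $\Om2$ moves, then
\[
xvc\sim vc'\qquad\text{and}\qquad xcv\sim c'v .
\]
\end{lem}

\begin{proof}
We have $xc\sim c'$ by $\Om1a$ or $\Om1b$, which gives the second
relation. The first one is $xvc\sim vxc\sim vc'$:
\[
\underset{\textstyle xvc}{\dia{\pE{0}{1}\pX{0}\pV{1.5}\pC{2.5}}}
\by{\Om3}
\underset{\textstyle vxc}{\dia{\pE{0}{1}\pV{0}\pX{1}\pC{2.5}}}
\by{\Om1}
\underset{\textstyle vc'}{\dia{\pE{0}{1}\pV{0}\pC{1}}}
\]
We must check that this $\Om3$ move is always $\Om3a$. In $xvc$, the
boundary of the triangle is obtained from the loop of the curl by
replacing the cap with the middle segment of $v$. These two arcs are
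parallel, so the triangle is cyclic. The two crossings on $v$ come
from an $\Om2$ move and have opposite signs, while $x$ is positive.
Hence the move is $\Om3a$.
\end{proof}

Using this lemma in both directions, we obtain the moves of type two.

\begin{lem}\label{lem:two}
All $\Om2$ moves are available.
\end{lem}

\begin{proof}
First let $vc\lr cv$ be $\Om2a$. By Lemma~\ref{lem:twist},
\begin{equation}\label{eq:forward}
vc'\sim xvc\sim xcv\sim c'v .
\end{equation}
So the move obtained from $\Om2a$ by reversing the capped strand is
available. Either strand of $\Om2a$ may be taken as the capped one,
and this gives both antiparallel moves.

Now let $vc\lr cv$ be $\Om2b$. We have just shown that $vc'\sim c'v$,
and that $\bar xx$ may be cancelled on strands joined by a cap. By
Lemma~\ref{lem:twist} again,
\[
vc\sim\bar xxvc\sim\bar xvc'\sim\bar xc'v\sim\bar xxcv\sim cv .
\qedhere
\]
\end{proof}

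From now on any subword $\bar yy$ may be cancelled. This settles the
two other types.

\begin{lem}\label{lem:one}
All $\Om1$ moves are available.
\end{lem}

\begin{proof}
The two positive curls are given. For either orientation of $c$,
\[
\bar xc'\sim\bar xxc\sim c ,
\]
which removes the two negative curls.
\end{proof}

\begin{lem}\label{lem:three}
All $\Om3$ moves are available.
\end{lem}

\begin{proof}
Assign to an $\Om3$ move the triple of signs of its top--middle,
top--bottom and middle--bottom crossings; it is the same on both sides
of the move. Take an available move, choose any one of its three
crossings, and write the move as $vy\lr yv$ with $y$ the chosen
crossing. Attach $\bar y$ at both ends and cancel:
\[
\bar yv\sim\bar y(vy)\bar y\sim\bar y(yv)\bar y\sim v\bar y .
\]
At adjacent crossings $y$ and $\bar y$ the same strand is on top. So
the three strands keep their levels, and $\bar yv\lr v\bar y$ is an
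available $\Om3$ move. Each horizontal strand also keeps its
direction, so its crossing with $v$ keeps its sign. Thus we have
changed the chosen sign and no other.

Starting from $\Om3a$, we obtain in this way available moves with all
eight triples of signs. They are distinct, and there are only eight
$\Om3$ moves.
\end{proof}

Lemmas~\ref{lem:two}--\ref{lem:three} show that the four moves form a
generating set. Together with Reidemeister's theorem, this proves
Theorem~\ref{thm:main}.

\section{Other sets of moves}\label{sec:other}

For completeness we include the standard reasons why the number four
cannot be lowered.

\begin{lem}[see \cite{Oe,Po}]
A generating set contains at least two $\Om1$ moves, one $\Om2$ move
and one $\Om3$ move.
\end{lem}

\begin{proof}
The pair (writhe, rotation number) is preserved by $\Om2$ and $\Om3$,
while adding the four curls changes it by the four vectors
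$(\pm1,\pm1)$. These are not all multiples of one vector, so two
$\Om1$ moves are needed.

The number of crossings between two distinct strands in a disk is
preserved by $\Om1$ and $\Om3$, but differs on the two sides of an
$\Om2$ move.

Finally, given three strands in a disk, walk along the first one and
record $a$ or $b$ at each crossing with the second or the third,
respectively. The resulting element of the group
$\langle a,b\mid a^2,b^2\rangle$ is preserved by $\Om1$ and $\Om2$. It
equals $ab$ on one side of an $\Om3$ move and $ba\ne ab$ on the other.
\end{proof}

The calculations of Section~\ref{sec:main} also give the twelve
four-element generating sets found by Caprau and Scott.

\begin{cor}[\cite{CS}]
The move $\Om3a$, either parallel $\Om2$ move, and any one of the
pairs $(\Om1a,\Om1b)$, $(\Om1a,\Om1c)$, $(\Om1b,\Om1d)$ form a
generating set. So do the mirror images of these six sets.
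\end{cor}

\begin{proof}
The roles of $\Om2a$ and $\Om2b$ in Section~\ref{sec:main} may be
exchanged, which settles the first pair.

For the second pair, let $\sim$ refer to the new set of moves. One
side of a parallel bigon runs clockwise around it, so we may write the
given $\Om2$ move as $vc\lr cv$ with $c$ clockwise. Then the only
$\Om1$ move used in \eqref{eq:forward} is $\Om1a$, and the result is
$\Om2c$. Next, $xc'\sim x\bar xc\sim c$ by $\Om1c$ and $\Om2c$. This
is $\Om1b$, so we are back to the first pair.

Reversing all orientations gives the third pair, and switching all
crossings gives the mirror images.
\end{proof}

\end{document}
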